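\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}
\newtheorem{prp}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prob}[tm]{Problem}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}

\title{Recognizing probe comparability and probe cocomparability graphs without a given partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a probe comparability graph if it can be turned into a comparability graph by adding edges inside one independent set. Probe cocomparability graphs are defined analogously. When the independent set is given, the two recognition problems are equivalent, and both are known to be polynomial.

We determine the complexity of both problems when the set is not given, and find that they differ. Recognizing probe comparability graphs is NP-complete, even among graphs of girth at least nine. Probe cocomparability graphs can be recognized in polynomial time, although they may have exponentially many maximal independent sets and exponentially many minimal separators.
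\end{abstract}

\section{Introduction}

Probe graphs describe situations in which the adjacencies among certain vertices have not been observed. They originated in the physical mapping of DNA \cite{zhang}, and have since been studied for many classes of graphs; see for instance \cite{bgl,cckl,perm,self,pigs,split}.

Let $Q$ be an independent set of a graph $G$. We call the vertices of $Q$ {\em nonprobes} and the other vertices {\em probes}. A {\em completion} of $(G,Q)$ is a graph obtained from $G$ by adding edges with both ends in $Q$. For a class $\mathcal C$, we say that $G$ is a {\em probe $\mathcal C$ graph} if, for some $Q$, some completion of $(G,Q)$ belongs to $\mathcal C$. There are thus two recognition problems. In the {\em partitioned} problem $Q$ is part of the input, and in the {\em unpartitioned} problem it has to be found.

Both problems are polynomial for chordal graphs \cite{bgl}, cographs \cite{self} and split graphs \cite{split}. For interval graphs, the partitioned problem can be solved in linear time \cite{mn}. Chang, Kloks, Liu and Peng solved the unpartitioned problem by means of minimal separators.

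\begin{tm}\cite{pigs}
Probe interval graphs can be recognized in polynomial time, even when the nonprobes are not given.
\qed
\end{tm}

We turn to transitive orientations. A {\em comparability graph} is a graph with a transitive orientation, and a {\em cocomparability graph} is the complement of one. Interval graphs and permutation graphs are cocomparability graphs. If the edges that may be added form an arbitrary prescribed set, then deciding whether a comparability graph can be reached is NP-complete \cite{gks}. Chandler, Chang, Kloks, Liu and Peng showed that the probe case is easier; see \cite{jl} for a bipartite analogue.

\begin{tm}\cite{cckl}\label{part}
The partitioned problems for comparability graphs, cocomparability graphs and permutation graphs can be solved in polynomial time.
\qed
\end{tm}

To our knowledge, the three unpartitioned problems have remained open since that work. The purpose of this paper is to settle the first two.

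\begin{tm}\label{hard}
Recognizing probe comparability graphs is NP-complete, even for graphs of girth at least nine.
\end{tm}

\begin{tm}\label{main}
There is a polynomial-time algorithm that decides whether a graph is a probe cocomparability graph and, if it is, finds a suitable set of nonprobes.
\end{tm}

Classes that separate the partitioned problem from the unpartitioned one have been sought before \cite{talk}. Chudnovsky, de Figueiredo and Spirkl \cite{cfs} obtained such a separation for certain cutset properties, which are not hereditary. Theorems \ref{part} and \ref{hard} give one for a classical hereditary class.

Theorem \ref{hard} has a short proof, and most of the paper is devoted to Theorem \ref{main}. The algorithm is a dynamic program over separators, in the tradition of \cite{bt,pigs}. It cannot list all minimal separators, since already two cliques joined by a perfect matching have exponentially many. We show that a polynomial list of separators suffices. We also show that a partial solution can be exchanged for any other that retains certain nonprobes near its two ends.

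\section{Implication classes and probe comparability graphs}

All graphs are finite and simple. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$. Given the set $Q$ of nonprobes, $P$ denotes the set of probes. A pair of distinct vertices is {\em tested} if it contains a probe. In particular every edge is tested.

Let $Q$ be an independent set of a graph $H$. Suppose that $ab$ and $cb$ are edges and $ac$ is a tested non-edge. Then we say that the arcs $(a,b)$ and $(c,b)$ {\em force} each other, and so do $(b,a)$ and $(b,c)$. The classes of the equivalence relation generated by forcing are the {\em implication classes}. An orientation is closed under forcing exactly when $a\to b\to c$ implies that $ac$ is an edge or $a,c\in Q$.

The next proposition is due to Chandler et al.\ \cite{cckl}; the case $Q=\emptyset$ goes back to Ghouila-Houri \cite{gh} and Gallai \cite{gallai}. We include a proof, which uses the lexicographic method of Hell and Huang \cite{hh}.

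\begin{prp}\label{force}
The following statements are equivalent.
\begin{enumerate}
\item Some completion of $(H,Q)$ is a comparability graph.
\item $H$ has an orientation that is closed under forcing.
\item There is a strict partial order on $V(H)$ in which a tested pair is comparable if and only if it is an edge, and two nonprobes are comparable only if a probe lies between them.
\end{enumerate}
\end{prp}

\pf Clearly 3 implies 1, and 1 implies 2. Assume 2. Then no implication class contains an arc and its reverse. So choosing one class from each pair of mutually reverse classes always gives an orientation closed under forcing. Number the vertices, probes first, and give a vertex set $A$ the weight $\sum_{v\in A}2^v$. From each pair choose the class whose lightest arc goes from its smaller end to its larger end.

Suppose there is a directed triangle. Let $a\to b\to c\to a$ be the lightest, with $b$ its largest vertex. Then $a$ is a probe. We claim that $a\to b'$ and $c'\to a$ for every arc $(b',c')$ in the class of $(b,c)$. Indeed, suppose this holds for $(b',c')$, and that $(b',c')$ forces $(b'',c')$. Since $b''\to c'\to a$ and $a$ is a probe, $ab''$ is an edge, and then $(a,b')$ forces $(a,b'')$. The case in which $c'$ changes is symmetric. As $b$ is larger than $c$, the arc $(b,c)$ is not the lightest in its class. Hence there is a lighter directed triangle, a contradiction.

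Thus $a\to b\to c$ implies $a\to c$ whenever $a$ or $c$ is a probe. By induction, the same holds for every directed walk from $a$ to $c$ with a probe at one end. Every cycle contains a probe, so the orientation is acyclic, and its transitive closure satisfies 3.
\qed

\begin{prp}\label{c5}
A triangle-free graph is a probe comparability graph if and only if it has a homomorphism to the five-cycle.
\end{prp}

\pf Take a set $Q$ and an orientation closed under forcing. Let $M$ be the set of vertices with both an in-neighbour and an out-neighbour. Since there are no triangles, all neighbours of a vertex of $M$ are in $Q$. Hence $M\cap Q=\emptyset$. Divide the remaining vertices into the sources $Q^+,P^+$ and the sinks $Q^-,P^-$, counting isolated vertices as sources. Every arc is of one of the types
\[Q^+\to M,\quad M\to Q^-,\quad P^+\to Q^-,\quad P^+\to P^-,\quad Q^+\to P^-.\]
So the five sets $Q^+,M,Q^-,P^+,P^-$, in this cyclic order, define a homomorphism to the five-cycle.

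Conversely, given a homomorphism, name its five fibres in this way and orient the edges as displayed. The set $Q=Q^+\cup Q^-$ is independent, and every directed path of length two has both ends in $Q$. Now apply Proposition \ref{force}.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{hard}:} The problem is in NP. Two vertices of the five-cycle are joined by a walk of length three if and only if they are distinct. Replace each edge of a graph $H$ by a path of length three. The resulting graph has girth at least nine, and it maps to the five-cycle if and only if $H$ is $5$-colourable. Since $5$-colouring is NP-complete, the theorem follows from Proposition \ref{c5}.
\qed

\section{Models, cuts and segments}

From now on we consider cocomparability graphs. Call an independent set $Q$ of $G$ {\em feasible} if some completion of $(G,Q)$ is a cocomparability graph. Every independent superset of a feasible set is feasible, and $Q\cap W$ is then feasible for every induced subgraph $G[W]$.

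An orientation of a set of non-edges of $G$ is {\em consistent} if, whenever $ab$ is an edge and $av,bv$ are both in the set, they are both directed towards $v$ or both away from $v$. A {\em model} of $(G,Q)$ is a strict partial order $<$ on $V(G)$ in which
\begin{itemize}
\item a tested pair is comparable if and only if it is a non-edge;
\item two nonprobes are comparable only if a probe lies between them.
\end{itemize}
Apply Proposition \ref{force} to the graph formed by the tested non-edges of $G$. It shows that $Q$ is feasible if and only if the tested non-edges have a consistent orientation, and if and only if $(G,Q)$ has a model. We write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$.

\begin{prp}\label{basic}
The following statements hold in every model.
\begin{enumerate}
\item A vertex comparable to all vertices of a connected set is below all of them or above all of them.
\item If $x<p<y$ and $p$ is a probe, then every common neighbour of $x$ and $y$ is adjacent to $p$.
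\item Disjoint connected sets with no edges between them, each containing a probe, can be numbered $C_1,C_2,\dots$ so that $u<v$ for every tested pair with $u\in C_i$, $v\in C_j$ and $i<j$.
\item The probes below a nonprobe $q$ and those above it partition $P\setminus N(q)$ into a down-set $D_q$ and an up-set $U_q$ of $P$, with $D_q<U_q$. Replacing $(D_q,U_q)$ by any other such partition yields another model with the same order on $P$.
\end{enumerate}
\end{prp}

\pf Statements 1 and 2 hold because the ends of an edge are incomparable. For 3, let $p\in C$ and $p'\in C'$ be probes with $p<p'$. By 1 we have $p<C'$ and $C<p'$, and a second application of 1 gives $u<v$ for all tested pairs $u\in C$, $v\in C'$. This relation between the sets is transitive, as one sees on their probes. For 4, order two nonprobes by $q<q'$ when $U_q\cap D_{q'}\ne\emptyset$; transitivity is then immediate.
\qed

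\medskip
By statement 3, any three edges of an induced matching that each contain a nonprobe can be written as $q_1p_1,q_2p_2,q_3p_3$, with $q_i\in Q$, so that
\begin{equation}\label{three}
p_1<q_2<p_3\qquad\text{and}\qquad q_1<p_2<q_3 .
\end{equation}

For a vertex set $F$, let $\nu_G(F)$ be the largest size of an induced matching of $G$ in which every edge meets $F$. Graphs without large induced matchings have few maximal independent sets \cite{alekseev,by,farber}, and a local version of this fact appears in \cite{yolov}. We need the following variant, in which $F$ is unknown.

\begin{lemma}\label{sandwich}
For each fixed $t$, one can compute from a graph $G$ in polynomial time a list $\cY_t(G)$ of vertex sets with the following property. If $Q$ is a feasible maximal independent set of $G$, and $F\subseteq Q$ has $\nu_G(F)\le t$, then $F\subseteq Y\subseteq Q$ for some $Y\in\cY_t(G)$.
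\end{lemma}

\pf Fix a model. Let $A\subseteq V(G)$ and $B\subseteq Q$, and let $I$ be the set of isolated vertices of $G-N[A]-N(B)$. We first show that
\begin{equation}\label{clean}
I\cap Q=I\setminus N(M)\quad\text{for some $M\subseteq Q$ with $|M|\le 2|A|$.}
\end{equation}
The set $I\cap P$ is a chain. Each $w\in I\cap P$ has a neighbour $q\in Q$, by maximality. As $w$ is isolated, $q$ was deleted, so $q$ is adjacent to some $a\in A$. This $a$ is a probe comparable to $w$. For each probe $a\in A$, take the largest vertex of $I\cap P$ above $a$ that shares a nonprobe neighbour with $a$, if there is one, and put such a neighbour in $M$. Do the same with the smallest such vertex below $a$. By Proposition \ref{basic}(2), $M$ dominates $I\cap P$. This proves (\ref{clean}).

We now choose edges $p_1q_1,p_2q_2,\dots$, and write
\[A_i=\{p_1,q_1,\dots,p_i,q_i\},\qquad G_i=G-N[A_i],\qquad F_i=F\cap V(G_i).\]
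Among the vertices of $G_{i-1}$ that have a neighbour in $F_{i-1}$, let $p_i$ have the fewest such neighbours, and let $q_i$ be one of them. Then $F_i=F_{i-1}\setminus N(p_i)$. By the choice of $p_i$, every vertex of $G_{i-1}$ with a neighbour in $F_{i-1}$ has a neighbour in $F_i\cup\{q_i\}$. The chosen edges form an induced matching. So the process stops after $k\le t$ steps, and the vertices of $F_k$ are isolated in $G_k$.

Let $Y_k$ be the set of nonprobes isolated in $G_k$. For $i=k,\dots,1$, let $Y_{i-1}$ be the set of nonprobes isolated in $G_{i-1}-N(Y_i\cup\{q_i\})$. Descending induction gives $F_i\subseteq Y_i\subseteq Q$ for all $i$. By (\ref{clean}), the sets $Y_k,\dots,Y_0$ can be computed in turn from the chosen edges and at most $4t$ further vertices for each set. We try all choices of these $O(t^2)$ vertices and list the resulting sets $Y_0$.
\qed

\begin{lemma}\label{flat}
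From $G$ and $W\subseteq V(G)$ one can compute in polynomial time a list of sets with the following property. It contains $Q\cap W$ whenever $Q$ is a feasible maximal independent set with a model in which no nonprobe lies between two probes of $W$.
\end{lemma}

\pf By (\ref{three}), an induced matching between $Q$ and $W\cap P$ has at most two edges. Extend $Q\cap W$ to a maximal independent set of $G[W]$, which is feasible for $G[W]$. Lemma \ref{sandwich} gives an independent set $Y\in\cY_2(G[W])$ containing $Q\cap W$. Let $M$ be a minimal subset of $Q$ that dominates $Y\setminus Q$. Each vertex of $M$ has a private neighbour in $Y\setminus Q$, and these pairs form an induced matching. Hence $|M|\le2$, and $Q\cap W=Y\setminus N(M)$. We list all sets of this form.
\qed

\medskip
For the rest of this section, let $G$ be connected with at least two vertices. Fix a feasible maximal independent set $Q$ and a model. The lists we construct will not depend on these choices.

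\begin{lemma}\label{nbhd}
From $G$ and $S\subseteq V(G)$ one can compute in polynomial time a list $\cN(S)$ with the following property. If $S\subseteq P$ and $K$ is a component of $G[P]-S$, then $\cN(S)$ contains a subset of $N(K)$ that includes $N(K)\cap P$ and every nonprobe with neighbours both in $K$ and in $P\setminus N[K]$.
\end{lemma}

\pf Let $F$ be the set of these nonprobes. Each vertex of $P\setminus N[K]$ is above $K$ or below $K$. Suppose that $G-S$ has an induced matching as in (\ref{three}) in which each $q_i$ belongs to $F$ and has a neighbour $y_i>K$. If $p_2>K$, then $K<q_3$. Otherwise $p_2\in K$ or $p_2<K$, and then $q_1<y_1$. Both are impossible. Together with the symmetric statement, this gives $\nu_{G-S}(F)\le4$.

Since $Q$ is a feasible maximal independent set of $G-S$, some $Y\in\cY_4(G-S)$ satisfies $F\subseteq Y\subseteq Q$. A nonprobe in $N(K)\setminus Y$ has all its neighbours in $N[K]\cap P\subseteq K\cup S$. So the component of $G-S-Y$ containing $K$ consists of $K$ and these nonprobes, and its neighbourhood is $N(K)\cap(P\cup Y)$. We list the neighbourhoods of all components of all the graphs $G-S-Y$.
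\qed

\medskip
A {\em cut} is a partition $\pi=(D,S,U)$ of $P$ such that $D<U$ and every vertex of $S$ has a neighbour in $D$ and a neighbour in $U$. We allow the two {\em trivial} cuts $(\emptyset,\emptyset,P)$ and $(P,\emptyset,\emptyset)$. The {\em separator} of $\pi$ is $T=N(D)\cap N(U)$. We have $T\cap P=S$. We put $Z=T\cap Q$ and call $(S,Z)$ the {\em boundary} of $\pi$. Decorations on $\pi$ carry over to $D,S,U,T,Z$.

It follows from the definition that $D$ is a down-set and $U$ an up-set of $P$, and that no component of $G-T$ meets both $D$ and $U$. Suppose $\pi$ is non-trivial. The maximal elements of $D$ form a clique, and by Proposition \ref{basic}(2) every vertex of $T$ is adjacent to one of them. The same holds for the minimal elements of $U$. Hence $G[P]-S$ has components $K_D\subseteq D$ and $K_U\subseteq U$ with
\begin{equation}\label{full}
T=N(K_D)\cap N(K_U).
\end{equation}

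A cut {\em splits} a set $X\subseteq P$ if both $D$ and $U$ meet $X$. We write $\pi'\sqsubseteq\pi$ if $S'\subsetneq S$ or $T'\subseteq T$. This is a preorder, in which two cuts are equivalent exactly when they have the same separator.

\begin{lemma}\label{cuts}
One can compute from $G$ in polynomial time a list $\cB$ of pairs of vertex sets, containing $(\emptyset,\emptyset)$, with the following property. Suppose that a nonprobe $m$ lies between two vertices of a set $X\subseteq P$. Then among the cuts splitting $X$ there is a $\sqsubseteq$-minimal one that has $S\subseteq N(m)$ and $(S,Z)\in\cB$.
\end{lemma}

\pf Let $x<m<x'$ with $x,x'\in X$. Let $K$ be the component of $G[P]-N(m)$ containing $x$, and put $S_1=N(K)\cap P\subseteq N(m)$. Since $K<m<x'$, the vertex $x'$ lies in a component $K'\neq K$ of $G[P]-S_1$. Put $S_2=N(K')\cap P\subseteq S_1$. The components of $G[P]-S_2$ are linearly ordered by Proposition \ref{basic}(3), and the one containing $K$ is below $K'$. Divide them into those below $K'$ and the rest. This gives a cut that splits $X$ and has middle part $S_2$.

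Starting from this cut, descend in $\sqsubseteq$ to a cut $\pi$ that is minimal among those splitting $X$. Then $S\subseteq S_1$. The set $K\cup(S_1\setminus S)$ is connected and avoids $S$. So one of the components $K_D,K_U$ in (\ref{full}) is disjoint from it. That component is also a component of $G[P]-S_1$, and its neighbourhood in $P$ is $S$. By Lemma \ref{nbhd} and (\ref{full}),
\[S_1=B\cap N(m),\qquad S=B'\cap S_1,\qquad T=B_1\cap B_2\]
for some $B\in\cN(N(m))$, $B'\in\cN(S_1)$ and $B_1,B_2\in\cN(S)$. We let $\cB$ consist of $(\emptyset,\emptyset)$ and all pairs $(S,T\setminus S)$ that arise from these formulas as $m$ ranges over $V(G)$.
\qed

\medskip
A {\em segment} is a pair of cuts $(\pi,\pi')$ such that $X=U\cap D'$ is non-empty. Then $D<X<U'$, so $D\subseteq D'$ and $U'\subseteq U$. The sets $D$, $S\cup S'$, $X$ and $U'$ partition $P$. The {\em interior} $W$ of the segment consists of $X$ and of those nonprobes that have a neighbour in $U$ and a neighbour in $D'$, but none in $D\cup U'$.

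The set $W$ avoids $T\cup T'$. A nonprobe adjacent to $X$ lies in $W\cup T\cup T'$, and $W$ has no neighbour in $D\cup U'$. So $W$ is a union of components of $G-(T\cup T')$. A nonprobe of $W$ is comparable to every vertex of $D$ and has a neighbour in $U$, so it is above $D$. Thus $D<W$, and similarly $W<U'$. Consequently:
\begin{equation}\label{sides}
\begin{array}{l}
\text{no vertex of $N[D]$ is above a vertex of $W$, and}\\
\text{no vertex of $N[U']$ is below a vertex of $W$.}
\end{array}
\end{equation}
Note that $T\subseteq N[D]$ and $T'\subseteq N[U']$. Cuts, segments and interiors depend only on $G$ and the order on $P$, so (\ref{sides}) holds in every model with that order.

The segment is {\em tight} if no cut $\sigma$ splitting $X$ satisfies $\sigma\sqsubseteq\pi$ or $\sigma\sqsubseteq\pi'$. Since $G$ is connected, the two trivial cuts form a tight segment, with interior $V(G)$.

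\begin{lemma}\label{interior}
The interior of a tight segment consists of all components of $G-(T\cup T')$ that have neighbours in both $T\setminus T'$ and $T'\setminus T$, together with at most two other components. If $T=T'$, then the interior is a single component.
\end{lemma}

\pf Let $C$ be a component outside $W$. Suppose first that $C$ is a single nonprobe. It cannot have neighbours in both $S\setminus S'\subseteq D'$ and $S'\setminus S\subseteq U$, for then it would be in $W$. Otherwise $C$ meets $D\cup U'$, say $D$. Every vertex of $T'\setminus T$ is in $U$ or adjacent to $U'\subseteq U$, so it lies in a component of $G-T$ that meets $U$. Hence $C$ has no neighbour in $T'\setminus T$.

By symmetry, it remains to show that at most one component $C\subseteq W$ has $N(C)\subseteq T$. Such a $C$ is a component of $G-T$. It meets $X$, because a nonprobe of $W$ has a neighbour in $U$. Order the components of $G-T$ that contain probes as in Proposition \ref{basic}(3). Suppose that two components are of the kind in question, and let $C$ be the lower one.

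Let $\tilde U\subseteq U$ be the set of probes in the components above $C$. Put $\tilde S=N(\tilde U)\cap P\subseteq S$, and let $\tilde D\supseteq D$ consist of the remaining probes. A vertex of $S\setminus\tilde S$ has a neighbour in $D$ and none in $\tilde U$, so it is below $\tilde U$. Therefore $\tilde\pi=(\tilde D,\tilde S,\tilde U)$ is a cut, and it splits $X$. If $\tilde S=S$, then a nonprobe of $\tilde T$ has neighbours in two different components of $G-T$, so $\tilde T\subseteq T$. In either case $\tilde\pi\sqsubseteq\pi$, contrary to tightness.
\qed

\begin{lemma}\label{split}
Let $(\pi,\pi')$ be a tight segment. Suppose that some cut with boundary $(S^*,Z^*)$ and separator $T^*$ is $\sqsubseteq$-minimal among the cuts splitting $X$. Then the cuts with this boundary that split $X$ can be numbered $\pi_1,\dots,\pi_k$ so that, with $\pi_0=\pi$ and $\pi_{k+1}=\pi'$, the following statements hold.
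\begin{enumerate}
\item Each $(\pi_i,\pi_{i+1})$, $0\le i\le k$, is a tight segment. We denote its interior by $W_i$, and put $X_i=W_i\cap P$.
\item The sets $W_i$ are disjoint subsets of $W$, avoid $T^*$, and have no edges between them.
\item The vertices of $W$ outside all $W_i$ are those in $S^*\cap W$, which are probes, and those in
\[Q^*=(Z^*\cap W)\cup\{v\in W: N(v)\subseteq S^*\},\]
which are nonprobes.
\end{enumerate}
\end{lemma}

\pf The components of $G[P]-S^*$ are linearly ordered, so we may assume $D_1\subsetneq\dots\subsetneq D_k$. As these cuts split $X$, we have $D\subseteq D_1$, $D_k\subseteq D'$, $U'\subseteq U_k$ and $U_1\subseteq U$. The sets $X_i=U_i\cap D_{i+1}$ are non-empty and partition $X\setminus S^*$.

A cut $\sigma$ splitting $X_i$ also splits $X$, so neither $\sigma\sqsubseteq\pi$ nor $\sigma\sqsubseteq\pi'$. If $\sigma\sqsubseteq\pi_j$ with $1\le j\le k$, then by minimality $\sigma$ is one of $\pi_1,\dots,\pi_k$. But none of these splits $X_i$. This proves 1.

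The inclusions above give $W_i\subseteq W$. For $i<j$, a nonprobe of $W_i$ has a neighbour in $D_{i+1}\subseteq D_j$, and hence is not in $W_j$. Each $W_i$ avoids $T\cup T'\cup T^*$, and this set contains $N(W_i)$. This proves 2.

The sets $D_1,X_1,\dots,X_{k-1},U_k$ partition $P\setminus S^*$. Let $q\in W\setminus T^*$ be a nonprobe with a neighbour outside $S^*$. All such neighbours lie in just one of these sets, since $q\notin T^*$. Accordingly, $q$ belongs to $W_0,W_1,\dots,W_{k-1}$ or $W_k$. Conversely, a vertex $v$ with $N(v)\subseteq S^*$ is a nonprobe by the maximality of $Q$. It lies in no $W_i$, since every nonprobe of $W_i$ has a neighbour outside $S^*$. This proves 3.
\qed

\section{The main result}

We begin with an outline of the proof of Theorem \ref{main}. By Lemmas \ref{cuts} and \ref{split}, the whole graph decomposes recursively into tight segments, until Lemma \ref{flat} applies. By Lemma \ref{interior}, the interiors of these segments belong to a polynomial list. The algorithm chooses nonprobes for each member of the list, and its choice need not agree with the unknown set $Q$. We will show that any locally valid choice can replace $Q$ on a segment, provided it retains certain {\em pinned} nonprobes. These cannot be computed, but Lemma \ref{sandwich} allows us to keep a polynomial number of choices, one of which retains them. This last step is akin to the container method of \cite{acprt}.

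\medskip
\noindent{\bf Proof of Theorem \ref{main}:} A disjoint union of cocomparability graphs is a cocomparability graph. So we may assume that $G$ is connected and has at least two vertices.

A {\em piece} consists of two pairs $(S,Z),(S',Z')\in\cB$ and a non-empty set $W$ of the following form, where $T=S\cup Z$ and $T'=S'\cup Z'$. The set $W$ is the union of all components of $G-(T\cup T')$ with neighbours in both $T\setminus T'$ and $T'\setminus T$, and of at most two other components. There are polynomially many pieces. For a piece we write
\[G_W=G[W\setminus N(Z\cup Z')].\]

Let $R$ be an independent set of $G_W$. Consider the non-edges that have one end in $W$, the other end in $W\cup T\cup T'$, and not both ends in $R\cup Z\cup Z'$. We call $R$ {\em valid} if these non-edges have a consistent orientation in which those meeting $T$ are directed away from $T$, and those meeting $T'$ are directed towards $T'$. In particular none of them may meet $T\cap T'$. Validity is an instance of 2-SAT, and it is preserved when $R$ is enlarged to another independent set of $G_W$.

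A {\em solution} of the piece is a valid maximal independent set of $G_W$. Every solution is feasible for $G_W$. The {\em root} piece has $W=V(G)$ and $T=T'=\emptyset$, and its solutions are the feasible maximal independent sets of $G$.

The algorithm treats the pieces in order of increasing $|W|$, and stores some solutions for each. For a given piece it generates candidates of two kinds.
\begin{itemize}
\item[(A)] Every set in the list that Lemma \ref{flat} gives for $W$ is a candidate.
\item[(B)] Choose $(S^*,Z^*)\in\cB$. Choose two pieces whose vertex sets $W^-,W^+$ are proper subsets of $W$, and a stored solution of each. Take the union of these two solutions, of $Z^*\cap W$, and of $\{v\in W:N(v)\subseteq S^*\}$. For each component $C$ of $G-(S^*\cup Z^*)$ contained in $W\setminus(W^-\cup W^+)$, add the first stored solution, if there is one, of the piece formed by $C$ and two copies of $(S^*,Z^*)$. The result is a candidate.
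\end{itemize}
Each candidate that is a valid independent set of $G_W$ is extended arbitrarily to a solution, and the other candidates are discarded. Then, for each $Y\in\cY_2(G_W)$, one of the solutions obtained that contains $Y$ is stored, if there is one. The algorithm accepts if the root has a stored solution.

The running time is polynomial, and on acceptance we have a feasible set. It remains to show that every probe cocomparability graph is accepted. So fix a feasible maximal independent set $Q$ and a model. Call a segment {\em listed} if it is tight and both its boundaries are in $\cB$. By Lemma \ref{interior}, the interior and the boundaries of a listed segment form a piece.

For a segment with interior $W$, let $X^\circ$ be the set of probes of $W$ whose nonprobe neighbours all lie in $W$. These are exactly the probes of $G_W$. A nonprobe $q\in W$ is {\em free} if
\begin{itemize}
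\item $q$ lies between two vertices of $X^\circ$, or
\item some probe of $W$ has the same neighbours outside $W$ as $q$.
\end{itemize}
The other nonprobes of $W$ are {\em pinned}, and $F(W)$ denotes the set of them.

In Claims 1--3 we consider a listed segment in the situation of Lemma \ref{split}, with $(S^*,Z^*)\in\cB$, and we use the notation of that lemma.

\medskip
\noindent{\bf Claim 1.} If $0<i<k$, then every solution for $W_i$ contains $F(W_i)$.

\smallskip
\noindent{\bf Proof of Claim 1.} Both separators of this segment equal $T^*$. By (\ref{sides}), no vertex of $T^*$ is comparable to a vertex of $W_i$. So every tested pair between the two sets is an edge. If $Z^*=\emptyset$, then all vertices of $W_i$ have the same neighbours outside $W_i$, and $F(W_i)=\emptyset$. If $Z^*\ne\emptyset$, then $G_{W_i}$ has vertex set $W_i\cap Q$, and this is its only maximal independent set.
\qed

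\medskip
\noindent{\bf Claim 2.} There is a model in which, for every $i$, no vertex outside $W_i$ lies between two vertices of $W_i$. It agrees with the given model on $P\cup W_0\cup\dots\cup W_k$.

\smallskip
\noindent{\bf Proof of Claim 2.} Consider any model with the given order on $P$. Suppose that $w<v<w'$, where $w,w'\in W_i$ and $v\notin W_i$. By (\ref{sides}), $v\notin N[D_i]\cup N[U_{i+1}]$. This set contains all probes outside $X_i$, so $v$ is a nonprobe. Since $v\notin W_i$, it has no neighbour in $U_i$ or no neighbour in $D_{i+1}$. Hence $N(v)\subseteq S_i$ or $N(v)\subseteq S_{i+1}$.

By the definition of a model, there are probes $p,p'$ with $w\le p<v<p'\le w'$. They belong to $X_i$, as we have just seen that no other probe lies between two vertices of $W_i$. By Lemma \ref{cuts}, some cut with middle part contained in $N(v)$ splits $X_i$. Tightness now gives $N(v)=S_j$ for some $j\in\{i,i+1\}$. Moreover, $v$ belongs to no $W_h$, because for $h\neq i$ the set $X_i$ is entirely below or entirely above $W_h$.

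For every such $v$ in the given model, replace $(D_v,U_v)$ by $(D_j,U_j)$. Proposition \ref{basic}(4) allows this. The cut $\pi_j$ splits none of $X_0,\dots,X_k$. So afterwards, for every $i$, no nonprobe outside $W_i$ lies between two probes of $X_i$. By the argument above, the new model has the required property.
\qed

\medskip
\noindent{\bf Claim 3.} For $0\le i\le k$, let $R_i$ be a solution for $W_i$ that contains $F(W_i)$. Then $R=Q^*\cup R_0\cup\dots\cup R_k$ is a valid independent set of $G_W$, and it contains $F(W)$.

\smallskip
\noindent{\bf Proof of Claim 3.} We have $X_i^\circ\subseteq X^\circ$ and $W_i\subseteq W$. So a nonprobe that is free in $W_i$ is free in $W$. Together with Lemma \ref{split}(3), this gives $F(W)\subseteq R$.

Let $\hat Q$ be obtained from $Q$ by replacing each $Q\cap W_i$ with $R_i$. Then $\hat Q\cap W=R$. The set $R_i$ has no neighbour in $Z_i\cup Z_{i+1}$, and there are no edges between different sets $W_i$. So $\hat Q$ is independent. In particular, $R$ is an independent set of $G_W$.

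We now use the model of Claim 2. Call each $W_i$, and each single vertex outside these sets, a {\em part}. A vertex $q\in Q\setminus\hat Q$ lies in some $W_i$ and is free there. If $q$ does not lie between two vertices of $X_i^\circ$, let $\varphi(q)$ be a probe of $W_i$ with the same neighbours outside $W_i$ as $q$. In all other cases put $\varphi(v)=v$. The map $\varphi$ sends each part into itself. For $u,v$ in different parts, $uv$ is an edge if and only if $\varphi(u)\varphi(v)$ is an edge.

Let $u,v$ be non-adjacent vertices in different parts, with $u\notin\hat Q$. We check that $\varphi(u)$ and $\varphi(v)$ are comparable. This is clear if either of them is in $P$. Otherwise $\varphi(u)=u\in Q\setminus\hat Q$, and $x<u<x'$ for some $x,x'\in X_i^\circ$, where $u\in W_i$. As $\varphi(v)$ is a nonprobe outside $W_i$, it is adjacent to neither $x$ nor $x'$, and hence comparable to both. By Claim 2 it is below $x$ or above $x'$. So it is comparable to $u$.

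We orient the non-edges $uv$ not contained in $\hat Q$ as follows. If $u$ and $v$ are in different parts, direct $u\to v$ when $\varphi(u)<\varphi(v)$. Inside $W_i$, use an orientation that certifies the validity of $R_i$. By (\ref{sides}), our orientation agrees with this certificate also on the non-edges between $W_i$ and $T_i\cup T_{i+1}$.

To verify consistency, let $ab$ be an edge, and suppose $av$ and $bv$ have both been oriented. There are three cases.
\begin{itemize}
\item The vertex $v$ lies in the same part $W_i$ as $a$ or $b$. Then $a,b\in W_i\cup T_i\cup T_{i+1}$, and the certificate for $R_i$ applies.
\item The vertices $a$ and $b$ lie in one part $W_i$, and $v$ is outside it. Then $\varphi(v)$ is not between $\varphi(a)$ and $\varphi(b)$, by Claim 2.
\item The three vertices lie in different parts. Then $\varphi(a)\varphi(b)$ is an edge, so again $\varphi(v)$ is not between its ends.
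\end{itemize}
Finally, $\varphi$ maps $W$ into itself and fixes the vertices of $T\cup T'$. By (\ref{sides}), the oriented non-edges between $T$ and $W$ are directed away from $T$, and those between $W$ and $T'$ are directed towards $T'$. Thus $R$ is valid.
\qed

\medskip
\noindent{\bf Claim 4.} For every listed segment, some stored solution of its piece contains $F(W)$.

\smallskip
\noindent{\bf Proof of Claim 4.} We use induction on $|W|$. We first show that some candidate is a valid independent set of $G_W$ containing $F(W)$.

Suppose that no nonprobe lies between two vertices of $X$. Then $Q\cap W$ is a candidate of kind (A). By (\ref{sides}), the model certifies its validity.

Otherwise Lemma \ref{cuts} provides a minimal cut splitting $X$ whose boundary $(S^*,Z^*)$ is in $\cB$. The segments of Lemma \ref{split} are then listed, and their interiors are smaller than $W$. By induction, each $W_i$ has a stored solution containing $F(W_i)$. In (B) choose $(S^*,Z^*)$, take the pieces of $W_0$ and $W_k$ as $W^-$ and $W^+$, and take such stored solutions for them. By Lemmas \ref{interior} and \ref{split}, the components $C$ considered in (B) are $W_1,\dots,W_{k-1}$ and some single vertices of $Q^*$. By Claim 1, the solution used for each of these $W_i$ contains $F(W_i)$. So the candidate is a set $R$ as in Claim 3.

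In both cases the algorithm obtains a solution $R'\supseteq F(W)$. Every neighbour of $F(W)$ in $G_W$ belongs to $X^\circ$, and no pinned vertex lies between two vertices of $X^\circ$. Hence (\ref{three}) gives $\nu_{G_W}(F(W))\le2$. Now apply Lemma \ref{sandwich} to the graph $G_W$ and its feasible maximal independent set $R'$. It yields $Y\in\cY_2(G_W)$ with $F(W)\subseteq Y\subseteq R'$. Therefore a solution is stored for $Y$, and this solution contains $F(W)$.
\qed

\medskip
The two trivial cuts form a listed segment whose piece is the root. By Claim 4 the root has a stored solution, so the algorithm accepts.
\qed

\section{Concluding remarks and open problems}

With the nonprobes given, the problems for comparability and cocomparability graphs reduce to each other by complementing the tested pairs. This reduction depends on $Q$. Theorems \ref{hard} and \ref{main} show that, unless P $=$ NP, no polynomial reduction from the first problem to the second exists when $Q$ is unknown.

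Proposition \ref{c5} also transfers other hardness results. For example, deciding whether a planar graph maps to the five-cycle is NP-complete \cite{ms}. A graph with a triangle never does, so recognizing probe comparability graphs is NP-complete for triangle-free planar graphs.

We have not settled the third class of Theorem \ref{part}. A pair $(G,Q)$ has a permutation graph as a completion if and only if it has both a comparability completion and a cocomparability completion \cite{cckl}; see also \cite{perm}. One set $Q$ must serve both purposes, and the exchange in Claim 3 does not preserve the first.

\begin{prob}
Can probe permutation graphs be recognized in polynomial time when the nonprobes are not given?
\end{prob}

Finally, the polynomial in Theorem \ref{main} has large degree, owing to the repeated use of Lemma \ref{sandwich}. We have made no attempt to reduce it.

\begin{prob}
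Find a practical recognition algorithm for probe cocomparability graphs.
\end{prob}

\end{document}
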